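\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ez}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of sharp gradient stability]{A short proof of sharp gradient stability\\ for the Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Figalli and Zhang that the deficit in the $p$-Sobolev inequality controls the gradient distance from the extremals, raised to the power $\max\{2,p\}$. A single argument covers all $1<p<n$, and its main estimate comes from one integration by parts.
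\end{abstract}

\maketitle

\section{Introduction}

Once the extremals of an inequality are known, it is natural to ask how far from them a function can be when it almost achieves equality. For the Sobolev inequality this question has a long history, see for example \cite{BL,BE,CFMP,FN,N,FZ,DEFFL,ZZ}. The sharp answer for general $p$ was found by Figalli and Zhang \cite{FZ}, and the purpose of this paper is to simplify its proof.

\subsection{The Sobolev inequality}
Let $n\ge2$ and $1<p<n$, and set $p^*=\frac{np}{n-p}$ and $p'=\frac p{p-1}$. We write $\dot W^{1,p}(\R^n)$ for the completion of $C_c^\infty(\R^n)$ in the norm $\|Du\|_p$, and $S$ for the best constant in
$$\|Du\|_p\ge S\|u\|_{p^*}\qquad\forall\,u\in\dot W^{1,p}(\R^n).$$
Define
$$U(x):=a_0\bigl(1+|x|^{p'}\bigr)^{-\frac{n-p}p},\qquad
U_{\lambda,x_0}(x):=\lambda^{\frac{n-p}p}U\bigl(\lambda(x-x_0)\bigr),$$
where $a_0>0$ is fixed by $\|U\|_{p^*}=1$. We rely on two classical theorems.

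\smallskip\noindent
(A) {\it Extremals} \cite{A,T,CNV}. The extremals with unit $L^{p^*}$ norm are exactly the elements of
$$\M_1:=\{\pm U_{\lambda,x_0}:\ \lambda>0,\ x_0\in\R^n\}.$$
In particular $\|DU\|_p=S$, and $U$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\int|DU|^{p-2}DU\cdot D\varphi\,dx=S^p\int U^{p^*-1}\varphi\,dx\qquad\forall\,\varphi\in\dot W^{1,p}(\R^n).
\end{equation}

\noindent
(B) {\it Concentration-compactness} \cite[Theorem I.1]{L}. A sequence with $\|u_i\|_{p^*}=1$ and $\|Du_i\|_p\to S$ is relatively compact in $\dot W^{1,p}(\R^n)$ up to translations and dilations. By (A), its $L^{p^*}$ distance from $\M_1$ therefore tends to zero.

\subsection{The stability question}
Let $\M$ be the set of nonzero multiples of elements of $\M_1$, and consider the deficit
$$\delta(u):=\frac{\|Du\|_p}{\|u\|_{p^*}}-S.$$
For $p=2$, the problem of bounding a distance from $\M$ in terms of $\delta$ was posed by Brezis and Lieb \cite{BL} and solved by Bianchi and Egnell \cite{BE}. For general $p$, Cianchi, Fusco, Maggi, and Pratelli \cite{CFMP} estimated the $L^{p^*}$ distance. The gradient distance was then estimated by Figalli and Neumayer \cite{FN} for $p\ge2$, and by Neumayer \cite{N} for all $p$. The exponents in these three works are not optimal, and the sharp result is the following.

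\begin{thm}[Figalli--Zhang \cite{FZ}]\label{main}
Let $1<p<n$ and $\alpha=\max\{2,p\}$. There is $c=c(n,p)>0$ such that
\begin{equation}\label{aim}
\delta(u)\ge c\inf_{v\in\M}\biggl(\frac{\|Du-Dv\|_p}{\|Du\|_p}\biggr)^{\alpha}\qquad\forall\,u\in\dot W^{1,p}(\R^n)\setminus\{0\}.
\end{equation}
\end{thm}

The proof in \cite{FZ} treats separately the ranges $p\le\frac{2n}{n+2}$, $\frac{2n}{n+2}<p<2$, and $p\ge2$. It uses specially designed vector inequalities, a weighted compact embedding, a delicate Orlicz-type compactness lemma, and a perturbed spectral gap inequality. This approach has been adapted to the affine Sobolev inequality \cite{FLY,FLZ}, and an analogue of \eqref{aim} is known for the trace inequality \cite{MZZ}. Recently, Zhou and Zou \cite{ZZ} proved \eqref{aim} with an effective constant of the optimal order $1/n$, extending the case $p=2$ obtained in \cite{DEFFL}. This stronger conclusion requires more work, including different local arguments for different ranges of $n$ and $p$.

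Our proof uses only (A), (B), and textbook facts, and the cases $p<2$ and $p\ge2$ are distinguished only in a final application of H\"older's inequality. As in \cite{FZ}, the constant is not explicit.

\begin{rem}
The exponent $\alpha$ cannot be lowered, by the examples in \cite[Remark 1.2]{FZ}. We shall obtain \eqref{aim} from the following statement: if $\|u\|_{p^*}=1$, there is $v\in\M_1$ such that
\begin{equation}\label{strong}
\|Du\|_p^p-S^p\ge c\int\bigl(|Dv|+|Du-Dv|\bigr)^{p-2}|Du-Dv|^2\,dx.
\end{equation}
This form is implicit in \cite{FZ}; for $p>2$, see also \cite[Section 1.1]{FLY} and the references given there.
\end{rem}

\subsection{Strategy of the proof}\label{sect:idea}
We keep the general scheme of \cite{BE,FZ}. For $q>1$, let
$$B_q(a,b):=|a+b|^q-|a|^q-q|a|^{q-2}a\cdot b\ \ge0,$$
and let $\mu$ be the probability measure $U^{p^*}dx$. If $u=U+\varphi=U(1+h)$ has unit $L^{p^*}$ norm, then \eqref{EL} gives the exact identity
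$$\|Du\|_p^p-S^p=\int B_p(DU,D\varphi)\,dx-\frac{pS^p}{p^*}\int B_{p^*}(1,h)\,d\mu.$$
Call the first integral $\ez^2$. If the theorem fails, the left hand side is $o(\ez^2)$ along a sequence, and we want to pass to the limit in $h/\ez$ and contradict the nondegeneracy of $U$. Two observations make this easy.

The first is that the gradient term only has to be lower semicontinuous in the limit. Its integrand is nonnegative, so by Egorov's theorem we may restrict it to sets where $D\varphi\to0$ uniformly, and there Taylor's formula applies. This replaces the vector inequalities and the perturbed spectral gap \cite[Lemma 2.1 and Proposition 3.8]{FZ}.

The second concerns the other term, which has to converge. Set
\begin{equation}\label{def}
\Phi(t):=(1+|t|)^{p-2}t^2,\qquad
\E(\varphi):=\int|DU|^p\,\Phi\Bigl(\frac{|D\varphi|}{|DU|}\Bigr)dx=\int\bigl(|DU|+|D\varphi|\bigr)^{p-2}|D\varphi|^2\,dx.
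\end{equation}
The energy $\E$, which also appears in \cite{FZ}, is bounded by $C\ez^2$. Its integrand changes from quadratic growth to growth of order $p$, and this is the source of the main difficulties in \cite{FZ}. We avoid them by estimating $\Phi(h)$, rather than $\varphi$, and doing so in $W^{1,1}$. One integration by parts bounds a weighted $W^{1,1}$ norm of $\Phi(h)$ by $\E(\varphi)$, and the $L^1$ Sobolev inequality then gives
$$\|\Phi(h)\|_{L^{n/(n-1)}(\mu)}\le C\,\E(\varphi)$$
for every $p$ and every $\varphi$. This is the uniform integrability we need.

The closest earlier estimates we know of are \cite[Lemma 3.4 and Corollary 3.5]{FZ}, for $p\le\frac{2n}{n+2}$. There, a Hardy--Poincar\'e inequality is applied to a nonlinear function of the perturbation when $h$ is uniformly small, and a separate argument removes this restriction. The idea of splitting according to the size of $h$ comes from \cite{FZ,DEFFL}. Proving Hardy inequalities with a radial vector field is classical; for Hardy inequalities in Orlicz spaces, see for instance \cite{KP}.

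\subsection{Structure of the paper}
Section \ref{sect:hardy} contains the estimate for $\Phi(h)$. Section \ref{sect:spec} gives a direct proof of the known nondegeneracy of $U$, in the class of functions where we need it. Theorem \ref{main} is proved in Section \ref{sect:pf}.

\medskip\noindent{\bf Notation.}
The letters $c,C$ denote positive constants that depend only on $n$ and $p$, unless another dependence is shown. Integrals are over $\R^n$ when no domain is indicated, and $\|\cdot\|_q$ is the norm of $L^q(\R^n)$. We set
$$m:=\min\{2,p\},\qquad \gamma:=\frac{n-p}p,\qquad \kappa:=\frac{n-p}{p-1}=p'\gamma=(n-1)p'-n,$$
and, for $x\ne0$,
$$r:=|x|,\qquad\theta:=\frac xr,\qquad W:=1+r^{p'},\qquad s:=\frac{r^{p'}}{W}=1-\frac1W\in(0,1).$$
Thus $U=a_0W^{-\gamma}$ and $d\mu=a_0^{p^*}W^{-n}dx$, and differentiation gives
\begin{equation}\label{calc}
r\partial_rW=p'sW,\qquad r\partial_rs=p's(1-s),\qquad r\partial_rU=-\kappa sU,\qquad |DU|^p=(\kappa a_0)^p\,s\,W^{1-n}.
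\end{equation}

\section{A nonlinear Hardy inequality}\label{sect:hardy}

We first record some elementary facts. The function $\Phi$ in \eqref{def} is even and $C^1$, and $t\Phi'(t)/\Phi(t)=\frac{2+p|t|}{1+|t|}$ for $t\neq0$. Hence
\begin{equation}\label{Phi}
m\Phi(t)\le t\Phi'(t)\le\alpha\Phi(t),\qquad\text{and so}\qquad
\lambda^\alpha\Phi(t)\le\Phi(\lambda t)\le\lambda^m\Phi(t)\quad\text{for }0<\lambda\le1.
\end{equation}
For every $\eta>0$ we also have Young's inequality
\begin{equation}\label{young}
|\Phi'(t)|\,y\le\eta\,\Phi(t)+C(\eta)\,\Phi(y)\qquad\forall\,t\in\R,\ y\ge0.
\end{equation}
Indeed, for $t\ne0$ the left hand side is at most $\alpha y\,\Phi(t)/|t|$. This is bounded by $\eta\Phi(t)$ if $|t|\ge\alpha y/\eta$, and by $\eta\Phi(\alpha y/\eta)$ otherwise, because $\Phi(t)/|t|$ increases with $|t|$. Finally,
\begin{equation}\label{breg}
B_p(a,b)\ge c\,(|a|+|b|)^{p-2}|b|^2\qquad\forall\,a,b\in\R^n,\ a\neq0.
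\end{equation}
To check this standard bound, rotate and rescale so that $a=e_1$. Then $B_p(e_1,b)/\Phi(|b|)$ is continuous and positive for $b\ne0$, tends to $1$ as $|b|\to\infty$, and has lower limit at least $\frac p2(m-1)$ as $b\to0$.

\begin{prop}\label{key}
Let $\varphi\in\dot W^{1,p}(\R^n)$ and $h:=\varphi/U$. Then
\begin{align}
\int W\,\Phi(h)\,d\mu&\le C\,\E(\varphi),\label{k1}\\
\|\Phi(h)\|_{L^{n/(n-1)}(\mu)}&\le C\,\E(\varphi),\label{k2}\\
\int_{\{|h|>2\}}|h|^{p^*}d\mu&\le C\,\E(\varphi)^{p^*/p}.\label{k3}
\end{align}
\end{prop}

\begin{proof}
The integrand of $\E$ is continuous in $D\varphi$ and bounded by $(|DU|+|D\varphi|)^p$, so $\E$ is continuous on $\dot W^{1,p}(\R^n)$. By density and Fatou's lemma, we may therefore assume that $\varphi\in C_c^\infty(\R^n)$. Then $\Phi(h)\in C^1_c(\R^n)$.

\smallskip\noindent
$\bullet$ {\it Step 1: proof of \eqref{k1}.} Set
$$\omega:=s^{-1/p'}W^{1-n}=\frac{W^{1-n+1/p'}}r,\qquad y:=\frac{r|D\varphi|}U=\kappa s\,\frac{|D\varphi|}{|DU|}.$$
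By \eqref{calc} we have $r\partial_r\log\omega=-(1-s)-(n+\kappa)s$, and
\begin{equation}\label{chain}
\dv(x\omega)=\bigl[(n-1)(1-s)-\kappa s\bigr]\omega,\qquad
rD[\Phi(h)]=\kappa s\,h\Phi'(h)\,\theta+\Phi'(h)\frac{rD\varphi}U.
\end{equation}
The vector field $x\omega\Phi(h)$ is bounded, compactly supported, and $C^1$ away from the origin. Since $n\ge2$, its divergence has integral zero. Using \eqref{chain} and $h\Phi'(h)\ge m\Phi(h)$, we obtain
$$\int\bigl[(n-1)(1-s)+(m-1)\kappa s\bigr]\Phi(h)\,\omega\,dx\le\int|\Phi'(h)|\,y\,\omega\,dx.$$
The bracket is at least $\min\{n-1,(m-1)\kappa\}>0$. Hence \eqref{young} with $\eta$ small, followed by \eqref{Phi}, gives
\begin{equation}\label{hardy}
\int\Phi(h)\,\omega\,dx\le C\int\Phi(y)\,\omega\,dx\le C\int\Phi\Bigl(\frac{|D\varphi|}{|DU|}\Bigr)s^m\omega\,dx\le C\,\E(\varphi).
\end{equation}
In the last inequality we used that $m\ge2-\frac1p=1+\frac1{p'}$, so that $s^m\omega\le sW^{1-n}=C|DU|^p$. Since $W^{1-n}\le\omega$, this proves \eqref{k1}.

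\smallskip\noindent
$\bullet$ {\it Step 2: proof of \eqref{k2}.} Since $W^{1-n}/r\le\omega$, it follows from \eqref{chain}, \eqref{Phi}, \eqref{young}, and \eqref{hardy} that
$$\int\bigl|D[W^{1-n}\Phi(h)]\bigr|\,dx\le C\int\bigl(\Phi(h)+\Phi(y)\bigr)\,\omega\,dx\le C\,\E(\varphi).$$
We conclude by applying $\|g\|_{n/(n-1)}\le C\|Dg\|_1$ to $g=W^{1-n}\Phi(h)$, because $(W^{1-n})^{\frac n{n-1}}=W^{-n}$.

\smallskip\noindent
$\bullet$ {\it Step 3: proof of \eqref{k3}.} On $\{|h|>2\}$ we have $|\varphi|\le2(|\varphi|-U)_+$. We apply the $p$-Sobolev inequality to $(|\varphi|-U)_+$ and use $(1+t)^p\le C(1+\Phi(t))$ for $t\ge0$, to get
$$\biggl(\int_{\{|h|>2\}}|h|^{p^*}d\mu\biggr)^{p/p^*}\le C\int_{\{|h|>1\}}\bigl(|DU|+|D\varphi|\bigr)^pdx\le C\int_{\{|h|>1\}}|DU|^p\,dx+C\,\E(\varphi).$$
By \eqref{calc}, the last integral is at most $C\int W\Phi(h)\,d\mu$, so \eqref{k3} follows from \eqref{k1}.
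\end{proof}

\section{Spectral nondegeneracy}\label{sect:spec}

The second variation of the $p$-energy at $U$ is given by the positive definite quadratic form
$$A_x[\xi]:=|DU(x)|^{p-2}\bigl(|\xi|^2+(p-2)(\theta\cdot\xi)^2\bigr),\qquad x\neq0,\ \xi\in\R^n.$$
Dilations and translations correspond to the bounded functions
$$Z_0:=\frac1{p'}-s,\qquad Z_j:=\frac sr\,\theta_j=s^{1/p}(1-s)^{1/p'}\theta_j\quad(1\le j\le n).$$
Indeed, by \eqref{calc}, the derivatives of $U_{\lambda,x_0}$ with respect to $(\lambda,x_0)$ at $(1,0)$ are $\kappa UZ_0,\dots,\kappa UZ_n$.

The next statement is a version of a known result, see \cite{FN,PV,FZ}, and \cite{Z} for the full spectrum. We prove it in the variables $(s,\theta)$, which are also used in \cite{ZZ}. No density theorem in weighted spaces is needed.

\begin{prop}\label{nondeg}
Let $f\in W^{1,2}_{\rm loc}(\R^n\setminus\{0\})$ satisfy $\int Wf^2\,d\mu<\infty$ and be orthogonal in $L^2(\mu)$ to $1,Z_0,\dots,Z_n$. If
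\begin{equation}\label{reverse}
\int A_x[D(Uf)]\,dx\le(p^*-1)S^p\int f^2\,d\mu,
\end{equation}
then $f=0$.
\end{prop}

\begin{proof}
Write $\sigma:=s(1-s)$. Let a prime on a function denote $\partial_s$, and let $D_\theta$ and $d\theta$ be the gradient and the normalized measure on $\mathbb S^{n-1}$. By \eqref{calc}, $d\mu=\beta(s)\,ds\,d\theta$, where $\beta$ is the probability density on $(0,1)$ proportional to $s^{n/p'-1}(1-s)^{n/p-1}$. Moreover,
\begin{equation}\label{beta}
(\sigma\beta)'=n\Bigl(\frac1{p'}-s\Bigr)\beta,\qquad|DU|^p\,dx=\frac{\kappa S^p}n\,\frac s{1-s}\,d\mu,
\end{equation}
where the last constant is determined by $\|DU\|_p=S$ and $\int_0^1\frac s{1-s}\beta\,ds=\frac{n/p'}{n/p-1}=\frac n\kappa$.

\smallskip\noindent
$\bullet$ {\it Step 1: reduction to a Poincar\'e inequality.} Let $\ell$ be an affine function of $s$, and let $g\in W^{1,2}_{\rm loc}(\R^n\setminus\{0\})$ satisfy $\int(1+|\ell|/\sigma)g^2\,d\mu<\infty$. Expanding the square and integrating by parts in $s$,
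\begin{equation}\label{square}
\int\frac{(\sigma g'-\ell g)^2}\sigma\,d\mu=\int\bigl(\sigma|g'|^2+V_\ell\,g^2\bigr)d\mu,\qquad
V_\ell:=\ell'+\frac\ell\sigma\Bigl(\ell+\frac n{p'}-1-(n-2)s\Bigr).
\end{equation}
Here the boundary term $\ell\beta\int_{\mathbb S^{n-1}}g^2\,d\theta$ is integrable against $ds/\sigma$, so it tends to zero along suitable sequences $s\to0$ and $s\to1$. We shall use two choices of $\ell$:
\begin{equation}\label{V}
V_{\gamma s}=\frac{\gamma n}{p'},\qquad V_{1/p-s}=\frac{n-1}{pp'\sigma}-n.
\end{equation}
Since $r\partial_r(Uf)=p'U(\sigma f'-\gamma sf)$, $r|DU|=\kappa sU$, and $pp'/\kappa=p/\gamma=p^*-p$, \eqref{beta} gives
$$\int A_x[D(Uf)]\,dx=\frac{(p^*-p)S^p}n\int\biggl(\frac{(\sigma f'-\gamma sf)^2}\sigma+\frac{|D_\theta f|^2}{pp'\sigma}\biggr)d\mu.$$
We apply \eqref{square} to $f$ with $\ell=\gamma s$, which is allowed because $s/\sigma=W$. The term $V_{\gamma s}f^2$ contributes $(p-1)S^p\int f^2d\mu$ to the right hand side above, so \eqref{reverse} becomes
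$$J(f):=\int\Bigl(\sigma|f'|^2+\frac{|D_\theta f|^2}{pp'\sigma}-nf^2\Bigr)d\mu\le0.$$
Write $f=f_0+g$ with $f_0(s):=\int_{\mathbb S^{n-1}}f\,d\theta$. Then $J(f)=J(f_0)+J(g)$.

\smallskip\noindent
$\bullet$ {\it Step 2: the radial part.} We use a classical one-dimensional argument (cf.\ \cite{C}). Since $f_0$ has mean zero, the Cauchy--Schwarz inequality on each interval $(a,b)\subset(0,1)$ gives
$$\int f_0^2\,d\mu=\iint_{a<b}\Bigl(\int_a^bf_0'\,ds\Bigr)^2\beta(a)\beta(b)\,da\,db\le\int_0^1|f_0'(s)|^2k(s)\,ds,$$
where $k(s):=\int_0^s\int_s^1(b-a)\beta(b)\beta(a)\,db\,da$. By antisymmetry, the inner integral in $k$ may be extended to $(0,1)$. By \eqref{beta}, $\beta$ has mean $1/p'$, and so $k(s)=\int_0^s(\frac1{p'}-a)\beta(a)\,da=\sigma\beta/n$. Hence $J(f_0)\ge0$. Equality forces $f_0'$ to be constant, that is, $f_0$ to be a multiple of $Z_0$.

\smallskip\noindent
$\bullet$ {\it Step 3: the nonradial part.} For a.e.\ $s$, the Poincar\'e inequality on the sphere gives
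$$\int_{\mathbb S^{n-1}}|D_\theta g|^2\,d\theta\ge(n-1)\int_{\mathbb S^{n-1}}g^2\,d\theta,$$
with equality only if $g(s,\cdot)$ is linear in $\theta$. In particular $\int g^2/\sigma\,d\mu<\infty$, so \eqref{square} and \eqref{V} yield
$$J(g)\ge\int\bigl(\sigma|g'|^2+V_{1/p-s}\,g^2\bigr)d\mu=\int\frac{\bigl(\sigma g'-(\frac1p-s)g\bigr)^2}\sigma\,d\mu\ge0.$$
If $J(g)=0$, then $g$ is linear in $\theta$ and solves $\sigma g'=(\frac1p-s)g$. Thus $g=s^{1/p}(1-s)^{1/p'}e\cdot\theta$ for some $e\in\R^n$.

Since $J(f)\le0$, equality holds in both Steps 2 and 3. Hence $f$ lies in the span of $Z_0,\dots,Z_n$, and $f=0$ by orthogonality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect:pf}

By homogeneity, let $\|u\|_{p^*}=1$. We select an extremal by maximizing a pairing, as in \cite[Section 2.3]{ZZ}; this is the variational principle of \cite[Lemma 4.1]{FZ} with the amplitude fixed. Set
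$$P(u):=\sup_{v\in\M_1}\int|v|^{p^*-2}v\,u\,dx\ \in[0,1].$$
The functions $U_{\lambda,x_0}^{p^*-1}$ are bounded in the dual of $L^{p^*}$. As $|\log\lambda|+|x_0|\to\infty$ they tend to zero locally in measure, and hence weakly. So the pairing is a continuous function of $(\lambda,x_0)$ that vanishes at infinity and, since both signs are allowed, the supremum is attained.

After a change of sign, a translation, and a dilation, none of which affects \eqref{aim} or \eqref{strong}, we may assume that it is attained at $U$. We then call $u$ {\it centered}, and write $u=U+\varphi=U(1+h)$.

Near $(\lambda,x_0)=(1,0)$, the derivatives of $U_{\lambda,x_0}^{p^*-1}$ in the parameters are bounded by $CU^{p^*-1}$. We can thus differentiate the pairing at its maximum, and we find $\int Z_j(1+h)\,d\mu=0$. Since $\int Z_j\,d\mu=0$, by \eqref{beta} for $j=0$ and by symmetry otherwise,
\begin{equation}\label{orth}
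\int Z_j\,h\,d\mu=0\qquad\text{for }j=0,\dots,n.
\end{equation}
Also, the normalization $\int|1+h|^{p^*}d\mu=1$ and \eqref{EL} give, respectively,
\begin{gather}
1-P(u)=-\int h\,d\mu=\frac1{p^*}\int B_{p^*}(1,h)\,d\mu,\label{id1}\\
\ez^2:=\int B_p(DU,D\varphi)\,dx=\|Du\|_p^p-S^p+pS^p\bigl(1-P(u)\bigr).\label{id2}
\end{gather}
We claim that
\begin{equation}\label{claim}
\|Du\|_p^p-S^p\ge c\,\ez^2\qquad\text{for every centered }u.
\end{equation}
Suppose not. Then there are centered functions $u_i=U+\varphi_i=U(1+h_i)$, with corresponding $\ez_i>0$, such that $\|Du_i\|_p^p-S^p\le\ez_i^2/i$. By \eqref{id2},
\begin{equation}\label{ratio}
pS^p\,\frac{1-P(u_i)}{\ez_i^2}\to1.
\end{equation}
In particular $\ez_i$ is bounded, so $\|Du_i\|_p\to S$. By (B) and H\"older's inequality $P(u_i)\to1$, and then \eqref{ratio} shows that $\ez_i\to0$. We assume $\ez_i\le1$ and set $f_i:=h_i/\ez_i$. Note that $\E(\varphi_i)\le C\ez_i^2$ by \eqref{breg}.

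\smallskip\noindent
$\bullet$ {\it Step 1: extraction of a limit.} For $|t|\ge\ez_i$, \eqref{Phi} gives $\ez_i^2/2\le\Phi(\ez_i)\le(\ez_i/|t|)^m\Phi(t)$. Hence
$$|t/\ez_i|^m\le1+2\ez_i^{-2}\Phi(t)\qquad\forall\,t\in\R.$$
Taking $t=h_i$ and using \eqref{k1}, we see that $f_i$ is bounded in $L^m(\mu)$. Taking $t=|D\varphi_i|/|DU|$, we see that $D(Uf_i)=D\varphi_i/\ez_i$ is bounded in $L^m_{\rm loc}(\R^n\setminus\{0\})$. Recall that $m>1$. By Rellich's theorem, along a subsequence,
$$f_i\to f\ \text{ a.e.\ and weakly in }L^m(\mu),\qquad D(Uf_i)\rightharpoonup D(Uf)\ \text{ in }L^m_{\rm loc}(\R^n\setminus\{0\}),$$
and $D\varphi_i\to0$ a.e. By \eqref{id1} and \eqref{ratio} we have $\int f_i\,d\mu=O(\ez_i)$. Together with \eqref{orth}, this shows that $f$ is orthogonal to $1,Z_0,\dots,Z_n$. Finally $\ez_i^{-2}\Phi(h_i)\to f^2$ a.e., so $\int Wf^2\,d\mu<\infty$ by \eqref{k1} and Fatou's lemma.

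\smallskip\noindent
$\bullet$ {\it Step 2: the zero order term converges.} On $\{|h_i|>2\}$ we have $B_{p^*}(1,h_i)\le C|h_i|^{p^*}$, so \eqref{k3} gives
$$\ez_i^{-2}\int_{\{|h_i|>2\}}B_{p^*}(1,h_i)\,d\mu\le C\ez_i^{2p^*/p-2}\to0.$$
On $\{|h_i|\le2\}$ we have $B_{p^*}(1,h_i)\le Ch_i^2\le C\Phi(h_i)$. Thus, by \eqref{k2}, the functions $\ez_i^{-2}B_{p^*}(1,h_i)\chi_{\{|h_i|\le2\}}$ are bounded in $L^{n/(n-1)}(\mu)$. They converge a.e.\ to $\frac12p^*(p^*-1)f^2$, and hence also in $L^1(\mu)$ by Vitali's theorem. In view of \eqref{id1} and \eqref{ratio},
\begin{equation}\label{mass}
(p^*-1)S^p\int f^2\,d\mu=\frac2p.
\end{equation}

\smallskip\noindent
$\bullet$ {\it Step 3: the gradient term is lower semicontinuous.} Let $K\subset\R^n\setminus\{0\}$ be a compact set on which $D\varphi_i\to0$ uniformly. On $K$, the function $|DU|$ is bounded away from zero and infinity, and $A_x[\xi]$ is comparable to $|\xi|^2$. By Taylor's formula, $B_p(DU,D\varphi_i)=(\frac p2+o(1))A_x[D\varphi_i]$ uniformly on $K$. Since $B_p\ge0$, the definition of $\ez_i$ gives
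$$\limsup_{i\to\infty}\int_KA_x[D(Uf_i)]\,dx\le\frac2p.$$
Hence $D(Uf_i)\rightharpoonup D(Uf)$ in $L^2(K)$, and $\int_KA_x[D(Uf)]\,dx\le\frac2p$ by weak lower semicontinuity. By Egorov's theorem, an increasing sequence of such sets $K$ covers almost all of $\R^n$. Therefore
$$\int A_x[D(Uf)]\,dx\le\frac2p=(p^*-1)S^p\int f^2\,d\mu,$$
and in particular $f\in W^{1,2}_{\rm loc}(\R^n\setminus\{0\})$. Proposition \ref{nondeg} now gives $f=0$, which contradicts \eqref{mass}. This proves \eqref{claim}.

\smallskip\noindent
$\bullet$ {\it Step 4: conclusion.} By \eqref{breg} and \eqref{claim}, every centered $u$ satisfies $\E(\varphi)\le C(\|Du\|_p^p-S^p)$, which is \eqref{strong}. If $p\ge2$, then $\|D\varphi\|_p^p\le\E(\varphi)$. If $p<2$, then H\"older's inequality and $\|DU\|_p=S\le\|Du\|_p$ give
$$\|D\varphi\|_p^2\le\E(\varphi)\,\bigl\||DU|+|D\varphi|\bigr\|_p^{2-p}\le\E(\varphi)\bigl(3\|Du\|_p\bigr)^{2-p}.$$
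In either case, using $1-t^p\le p(1-t)$ for $0\le t\le1$,
$$\biggl(\frac{\|Du-DU\|_p}{\|Du\|_p}\biggr)^\alpha\le\frac{3\,\E(\varphi)}{\|Du\|_p^p}\le C\biggl(1-\frac{S^p}{\|Du\|_p^p}\biggr)\le Cp\,\frac{\|Du\|_p-S}{\|Du\|_p}\le\frac{Cp}S\,\delta(u).$$
This is \eqref{aim}, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL} H. Brezis, E. H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{C} M.-F. Chen, \emph{Analytic proof of dual variational formula for the first eigenvalue in dimension one}, Sci. China Ser. A 42 (1999), 805--815.

\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. 11 (2009), 1105--1139.

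\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025), 359--430.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Sharp quantitative stability for the affine $p$-Sobolev inequality}, Parts I and II, arXiv:2606.09555 and arXiv:2609.28215.

\bibitem{FN} A. Figalli, R. Neumayer, \emph{Gradient stability for the Sobolev inequality: the case $p\ge2$}, J. Eur. Math. Soc. 21 (2019), 319--354.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022), 2407--2459.

\bibitem{FLY} R. L. Frank, Y. Li, D. Yang, \emph{Stability for the affine Sobolev inequality and its critical points for $p\ge2$}, arXiv:2607.06415.

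\bibitem{KP} A. Ka{\l}amajska, K. Pietruska-Pa{\l}uba, \emph{On a variant of Hardy inequality between weighted Orlicz spaces}, arXiv:0903.4624.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{MZZ} X.-N. Ma, Y. Zhang, Y. Zhou, \emph{Sharp gradient stability for the Sobolev trace inequality}, arXiv:2607.17588.

\bibitem{N} R. Neumayer, \emph{A note on strong-form stability for the Sobolev inequality}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 25.

\bibitem{PV} A. Pistoia, G. Vaira, \emph{Nondegeneracy of the bubble for the critical $p$-Laplace equation}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021), 151--168.

\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) 110 (1976), 353--372.

\bibitem{Z} Y. Zhang, \emph{The complete spectrum of the linearized $p$-Laplacian at a Sobolev extremal}, arXiv:2608.27276.

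\bibitem{ZZ} Y. Zhou, W. Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.

\end{thebibliography}

\end{document}
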